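\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{^\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\n}{\mathsf n}
\newcommand{\x}{\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The first two spectral gaps of a thin periodic waveguide\\ with room-and-passage protuberances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann Laplacian on a strip of width $\eps$ carrying an $\eps$-periodic array of rooms $\eps B$, joined to it by passages of width $d$ and length $h$. Under several scaling assumptions, Cardone and Khrabustovskyi proved that for small $\eps$ only one spectral gap meets a fixed interval $[0,L]$, and they found the limit of this gap. We determine how large $L$ can be. Assuming only $d=o(\eps)$ and $dh=o(\eps^2)$, we show that a second gap always exists and that it begins at
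$(1+o(1))\min\{\pi^2h^{-2},\pi^2\eps^{-2},\mu\eps^{-2}\}$, where $\mu$ is the first positive Neumann eigenvalue of $B$. The only exception is $h/\eps\to1/2$, where the gap can lie higher by the factor $25/16$, but not by more. We also find the exact rate of convergence of the first gap, and the limiting positions of all gaps below the cut-off frequency.
\end{abstract}

\section{Introduction}

This paper concerns the spectral gaps of the Neumann Laplacian $\cH\e$ on the thin waveguide introduced by G.~Cardone and A.~Khrabustovskyi in \cite{CK17}. The waveguide is a strip of width $\eps$ with identical protuberances placed along one side at mutual distance $\eps$. A protuberance is made of
\begin{itemize}
\item a \emph{room}, which is a translate of $\eps B$ for a fixed domain $B\subset\mathbb R^2$;
\item a rectangular \emph{passage} of width $d=d\e$ and length $h=h\e$, leading from the strip to the room.
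\end{itemize}

It has been known since R.~Courant and D.~Hilbert \cite{CH53} that an arbitrarily small protuberance of this kind can create a low Neumann eigenvalue; see also \cite{AHH}. The longitudinal oscillations of a thin passage create further eigenvalues \cite{J89}. For the periodic waveguide, the main result of \cite{CK17} (Theorem~2.4 there) is as follows. Suppose that
\begin{equation}\label{old}
h\to0,\qquad \eps^2\ln d\to0,\qquad \frac{d}{h\eps^2|B|}\to q\in(0,\infty)\qquad\text{as }\eps\to0 .
\end{equation}
Then for every fixed $L>0$ and small $\eps$
\begin{equation}\label{one}
\sigma(\cH\e)\cap[0,L]=[0,L]\setminus(\alpha\e,\beta\e),
\end{equation}
where $\alpha\e\to q$ and $\beta\e\to q+q|B|$. The theorem gives no rate, and it leaves open whether there are other gaps.

The closest later result known to us is due to A.~Khrabustovskyi and E.~Khruslov \cite{KK22}. They treat resonators distributed periodically in $\mathbb R^n$, with passages of length proportional to $\eps$, and prove the analogue of \eqref{one} with $L=c\eps^{-2}$ for some $c>0$. Their theorem neither gives a rate nor produces the next gap. Convergence rates for related geometries were obtained in \cite{CK22} (domains perturbed by small resonators) and \cite{CW26} (resonant thin networks, on bounded energy intervals).

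In the current paper we find the optimal $L$ in \eqref{one}, for an arbitrary room and under assumptions weaker than \eqref{old}. Three mechanisms compete to open the second gap: the resonance of the passage at $\pi^2h^{-2}$, the resonance of the room at $\mu\eps^{-2}$, and Bragg reflection at $\pi^2\eps^{-2}$. We prove that the lowest of them always opens a gap, even when they coincide or when the eigenfunctions of the room vanish at the entrance. There is one exception: a passage of length close to $\eps/2$ can cancel the Bragg reflection. We also compute the corrections to $\alpha\e$ and $\beta\e$. They show that the second condition in \eqref{old}, regarded in \cite{CK17} as technical, is necessary for the limits found there.

Several ingredients are borrowed. Bands were enclosed between Neumann and Dirichlet eigenvalues of a cell in \cite{Kh14,KK22}, and the logarithmic scaling for resonators without passages appears in \cite{Kh14}. The end correction of a passage goes back to Rayleigh \cite{Ra}; for planar arrays it is treated by matched asymptotics in \cite{SA22}. We count eigenvalues through the index of a boundary form, in the spirit of \cite{F91}. Gaps caused by attached resonators are familiar from graphs \cite{SA00}. Gaps at crossings of dispersion curves were studied in \cite{BNR13,N10} and, for crossings inside the Brillouin zone, in \cite{BP13a,BP13b}.

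The results are stated in Section~\ref{s2}. Section~\ref{s3} derives equations for the gap edges which are uniform in $h$. Section~\ref{s4} deals with gaps at energies of order $\eps^{-2}$. The main theorem is proved in Section~\ref{s5}.

\section{Setting of the problem and main results}\label{s2}

Let $B\subset\{\x=(x_1,x_2):|x_1|<\frac12,\ x_2>0\}$ be a bounded connected Lipschitz domain whose boundary contains a segment $(-R,R)\times\{0\}$. For $h>0$ and $0<d<R\eps$ we put
\[
\delta=\frac d\eps,\qquad \ell=\frac h\eps,\qquad \tau=\frac hd,\qquad \rho=\frac1\pi\ln\frac{e\pi}{2\delta},
\]
and introduce the sets
\begin{itemize}
\item $Y=(-\frac12,\frac12)\times(-1,0)$ and $T=(-\frac\delta2,\frac\delta2)\times[0,\ell]$;
\item $Q=T\cup(B+(0,\ell))$, the rescaled protuberance;
\item $\Omega\e=\eps\big(\mathbb R\times(-1,0)\cup\bigcup_{j\in\mathbb Z}(Q+(j,0))\big)$, the waveguide of \cite{CK17} up to a shift.
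\end{itemize}
Let $\cH\e$ be the Neumann Laplacian in $L_2(\Omega\e)$. The spectral parameter of $\eps^2\cH\e$ is denoted by $\La=k^2$.

On the lateral sides $x_1=\pm\frac12$ of $Y$ we use a boundary condition $b$. It is either Dirichlet ($b=D$), Neumann ($b=N$), or quasi-periodic with multiplier $e^{i\theta}$ ($b=\theta\in[0,\pi]$). All other boundary conditions are Neumann. Let $\La_1^b\le\La_2^b\le\dots$ be the eigenvalues of $-\Delta$ on the cell $Y\cup Q$. By Floquet--Bloch theory \cite{K93}, $\sigma(\eps^2\cH\e)$ is the union of the intervals $\{\La_n^\theta:\theta\in[0,\pi]\}$. The gaps of $\cH\e$ are therefore the non-empty intervals among
\[
(\alpha_n\e,\beta_n\e),\qquad \alpha_n\e=\eps^{-2}\max_\theta\La_n^\theta,\qquad\beta_n\e=\eps^{-2}\min_\theta\La_{n+1}^\theta .
\]

We write $Y_b$ for the square $Y$ alone with condition $b$. If $\Gamma$ is the kernel of $(-\Delta-\La)^{-1}$ on $Y_b$ or on $B$, we denote $\lim_{\x\to0}\big(\Gamma(\x,0)+\frac1\pi\ln|\x|\big)$ by $r_b(\La)$ or $r_B(\La)$, respectively. With $\kappa_n=\sqrt{\pi^2n^2-\La}$, separation of variables gives
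\begin{equation}\label{r}
\begin{aligned}
r_D=r_\pi&=\frac{\tan(k/2)}{2k}-\frac{\ln\pi}\pi+\sum_{n\ge1}\Big(\frac{\tanh(\kappa_n/2)}{\kappa_n}-\frac1{\pi n}\Big),\\
r_N=r_0&=-\frac{\cot(k/2)}{2k}-\frac{\ln\pi}\pi+\sum_{n\ge1}\Big(\frac{\coth(\kappa_n/2)}{\kappa_n}-\frac1{\pi n}\Big).
\end{aligned}
\end{equation}
We define the phase
\[
\Phi_b(\La,z)=k\ell+\arctan\big(\delta k(z+r_b(\La))\big)+\arctan\big(\delta k(z+r_B(\La))\big),\qquad z\in\mathbb R .
\]
Finally, $\mu$ is the first positive eigenvalue of the Neumann Laplacian $-\Delta_B$.

Our first result places no restriction on $h$.

\begin{theorem}\label{t1}
Let $0<\La_0<\La_1<\min\{\pi^2,\mu\}$. There are $\delta_0,C>0$, depending only on $B,\La_0,\La_1$, such that the following holds for all $\delta\le\delta_0$, $\ell>0$ and $n\in\mathbb N$, with $\eta=C(\delta+e^{-\tau})$.
\begin{itemize}
\item[(i)] If $\Phi_D(\La_0,\rho-\eta)>(n-1)\pi$, then $\eps^2\alpha_n\e\le\La_0$.
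\item[(ii)] If $\eps^2\alpha_n\e\le\La_0$, then $\alpha_n\e<\beta_n\e<\La_1\eps^{-2}$, and for some $z',z''\in[\rho-\eta,\rho+\eta]$
\begin{equation}\label{edges}
\Phi_D(\eps^2\alpha_n\e,z')=\Phi_N(\eps^2\beta_n\e,z'')=(n-1)\pi .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Suppose, for instance, that $h\to h_0>0$ and $d/\eps^2\to d_0\in(0,\infty)$. Then every $(\alpha_n\e,\beta_n\e)$ is eventually a gap. It converges to $(\alpha_n,\beta_n)$, where
\[
h_0\sqrt{\alpha_n}-\arctan\frac{d_0}{|B|\sqrt{\alpha_n}}
=h_0\sqrt{\beta_n}-\arctan\frac{d_0}{|B|\sqrt{\beta_n}}-\arctan\frac{d_0}{\sqrt{\beta_n}}=(n-1)\pi .
\]
\end{remark}

The next theorem goes beyond the energy $\min\{\pi^2,\mu\}\eps^{-2}$. We say that \emph{a gap opens at} $\La_*$ if for all small $\eps$ one can choose a gap of $\eps^2\cH\e$ so that both edges tend to $\La_*$.

\begin{theorem}\label{t2}
Let $d/\eps\to0$ and $h/\eps\to\ell_0\in[0,\infty)$. Put
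$\mathfrak R=\sigma(-\Delta_B)\cup\{(\pi n/\ell_0)^2:n\in\mathbb N\}$, the second set being empty if $\ell_0=0$. Let $\La_*>0$.
\begin{itemize}
\item[(i)] If $\La_*\notin\mathfrak R\cup\{\pi^2,\frac{25}{16}\pi^2\}$, then a fixed neighbourhood of $\La_*$ lies in $\sigma(\eps^2\cH\e)$ for small $\eps$.
\item[(ii)] If $\La_*\in\mathfrak R$ and $\La_*<\pi^2$, then a gap opens at $\La_*$.
\item[(iii)] If $\La_*\in\{\pi^2,\frac{25}{16}\pi^2\}$ and $\cos(\ell_0\sqrt{\La_*})\ne0$, then a gap opens at $\La_*$.
\end{itemize}
\end{theorem}

From these two theorems we shall deduce the main result. Its assumptions follow from the first and third conditions in \eqref{old}.

\begin{theorem}\label{t3}
Let $d/\eps\to0$ and $dh/\eps^2\to0$. Define $q\e$ and $L_*\e$ by
\[
\frac1{q\e}=|B|\,\eps^2\Big(\frac hd+\frac2\pi\ln\frac\eps d\Big),\qquad
L_*\e=\min\Big\{\frac{\pi^2}{h^2},\frac{\pi^2}{\eps^2},\frac{\mu}{\eps^2}\Big\}.
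\]
For small $\eps$ the operator $\cH\e$ has at least two gaps. Let $(\alpha\e,\beta\e)$ be the first one and $L\e$ the lower edge of the second, so that \eqref{one} holds if and only if $L\le L\e$.
\begin{itemize}
\item[(i)] One has $\alpha\e\sim q\e$ and $\beta\e\sim(1+|B|)q\e$. More precisely,
\begin{align*}
\frac1{\alpha\e}&=\frac1{q\e}+\frac{h^2}3+o(h^2)+O(\eps^2),\\
\frac1{\beta\e}&=\frac1{(1+|B|)q\e}+\frac{1+|B|^3}{(1+|B|)^3}\,\frac{h^2}3+o(h^2)+O(\eps^2).
\end{align*}
\item[(ii)] If $\frac12$ is not a limit point of $h/\eps$, or if $\mu<\pi^2$, then $L\e/L_*\e\to1$. In all cases
\[
1\le\liminf_{\eps\to0}L\e/L_*\e\le\limsup_{\eps\to0}L\e/L_*\e\le\tfrac{25}{16}.
\]
\item[(iii)] Let $B$ be symmetric about the $x_2$-axis and $\mu>\frac{25}{16}\pi^2$. For every $q\in(0,\infty)$ there are $d,h$ satisfying \eqref{old} such that $h/\eps\to\frac12$ and $L\e/L_*\e\to\frac{25}{16}$.
\end{itemize}
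\end{theorem}

\begin{remark}
Under \eqref{old}, part (i) gives the exact rate in the theorem of \cite{CK17}:
\[
\frac d{h\eps^2|B|}-\alpha\e\sim q^2\Big(\frac{h^2}3+\frac{2|B|}\pi\,\eps^2\ln\frac\eps d\Big),
\]
and the error for $\beta\e$ has the same sign and order. If the second condition in \eqref{old} is replaced by $\eps^2|\ln d|\to p\in[0,\infty]$, the edges tend to $\widehat q$ and $\widehat q+\widehat q|B|$, where $1/\widehat q=1/q+2|B|p/\pi$. Thus the limits of \cite{CK17} are valid only for $p=0$.
\end{remark}

\begin{remark}
Theorem \ref{t2} does not decide which points of $\mathfrak R$ above $\pi^2$ open gaps, and it says nothing about energies much larger than $\eps^{-2}$. Neither question affects Theorem \ref{t3}.
\end{remark}

We close the section with the notation used in the proofs. The parameter $\La$ stays in a bounded interval $(0,K]$, $\delta$ is small, and $C,c$ are positive constants independent of $\delta$ and $\ell$. The room is identified with $B$. Both ends of $T$ are parametrized by $s=x_1/\delta\in I=(-\frac12,\frac12)$.
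\begin{itemize}
\item $X=H^{1/2}(I)$. Its dual $X^*$ consists of the elements of $H^{-1/2}(\mathbb R)$ supported in $\overline I$. The bilinear pairing is $\la g,f\ra$, and $\la g,1\ra$ is the \emph{mass} of $g$.
\item $P$ subtracts the mean value over $I$, and $e_m(s)=\sqrt2\cos\pi m(\frac12-s)$, $m\ge1$.
\item $(Jf)(s)=f(\delta s,0)$ for a function $f$ on $Y$ or $B$.
\item For a solution $u$ of $-\Delta u=\La u$, the traces on the bottom and top of $T$ are $u^S,u^C\in X$. The fluxes there are $g^S=\delta\partial_2u$ and $g^C=-\delta\partial_2u$, both in $X^*$, and $g^\pm=g^C\pm g^S$. The means of the traces are $U^S,U^C$, and the masses of the fluxes are $F^S,F^C$.
\item $\cN_b(\La)$, $\n_b(\La)$, $\n_B(\La)$ count the eigenvalues below $\La$ on the cell, on $Y_b$ and on $B$.
\end{itemize}

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Reduction to the ends of the passage}

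The mean of $u$ over the cross-section of $T$ at height $x_2$ is $U^S\cos kx_2+F^S(\delta k)^{-1}\sin kx_2$. Hence
\begin{equation}\label{mean}
U^C=U^S\cos k\ell+F^S\frac{\sin k\ell}{\delta k},\qquad F^C=\delta kU^S\sin k\ell-F^S\cos k\ell .
\end{equation}
Put $\omega_m=\sqrt{\pi^2m^2-\delta^2\La}$. Let $\cT^\pm,\cT,\mathcal E$ annihilate constants and act on $e_m$ by
\[
\cT^\pm e_m=\omega_m^{-1}\big(\coth\tfrac{\omega_m\tau}2\big)^{\pm1}e_m,\qquad \cT e_m=\omega_m^{-1}e_m,\qquad\mathcal Ee_m=e^{-\omega_m\tau}e_m .
\]
The remaining Fourier modes of $u$ in $T$ give
\begin{gather}
P(u^C\pm u^S)=-\cT^\pm g^\pm,\label{pm}\\
Pu^S+\cT g^S=\mathcal E(Pu^C-\cT g^C).\label{decay}
\end{gather}
We write $\cT_0^\pm,\cT_0$ for these operators at $\La=0$. Their eigenvalues differ from those of $\cT^\pm,\cT$ by factors $1+O(\delta^2)$, uniformly in $m$ and $\tau$.

Let $(\cL g)(s)=-\frac1\pi\int_I\ln|s-s'|\,g(s')\,ds'$. This operator is bounded from $X^*$ to $X$, and
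\begin{equation}\label{coer}
\la\overline g,\cL g\ra=\frac1{2\pi}\int_{\mathbb R}\frac{|\widehat g(\xi)|^2}{|\xi|}\,d\xi\ge c\|g\|^2_{X^*}\qquad\text{if }\la g,1\ra=0 .
\end{equation}

\begin{lemma}\label{green}
Consider $Y_b$ or $B$, with orthonormal eigenpairs $(\lambda_i,\varphi_i)$ and with $r=r_b$ or $r=r_B$. Let $\mathcal I$ be a set of indices such that $\lambda_i\le C$ for $i\in\mathcal I$ and $|\lambda_i-\La|\ge c$ for $i\notin\mathcal I$. Let $u$ solve $-\Delta u=\La u$ in this domain, with flux $g$ through the opening and homogeneous boundary conditions elsewhere. Put $c_i=(u,\varphi_i)$. Then
\begin{gather}
(\lambda_i-\La)c_i=\la g,J\overline{\varphi_i}\ra,\label{coef}\\
Ju=\cL g+\Big(\frac1\pi\ln\frac1\delta+\widetilde r\Big)\la g,1\ra+\sum_{i\in\mathcal I}c_iJ\varphi_i+O(\delta\|g\|)\quad\text{in }X,\label{trace}
\end{gather}
where $\widetilde r=r-\sum_{i\in\mathcal I}|\varphi_i(0)|^2/(\lambda_i-\La)$, extended by continuity, is bounded. The bounds are uniform in $b$.
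\end{lemma}

\begin{proof}
Equality \eqref{coef} is Green's formula. The function $u-\sum_{\mathcal I}c_i\varphi_i$ is obtained by applying to the boundary source the resolvent with the terms $i\in\mathcal I$ removed. This reduced resolvent is uniformly bounded.

Near the origin the boundary is flat. For a source $\x'$ on it, subtract from the reduced kernel a cut-off of the half-plane fundamental solution. The latter is $-\frac1\pi J_0(k|\x-\x'|)\ln|\x-\x'|$ plus an entire function of $\La|\x-\x'|^2$, where $J_0$ is the Bessel function. By even reflection and interior regularity the remainder is smooth in both variables near the origin, with uniform bounds.

On the boundary the reduced kernel is therefore $-\frac1\pi\ln|x_1-x_1'|+\widetilde r$ plus a function which is bounded in $C^1\cap H^2$ and vanishes at $(0,0)$. In the variables $s,s'$ this function is $O(\delta)$ in $H^2(I\times I)$. It thus defines an operator $X^*\to X$ of norm $O(\delta)$.
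\end{proof}

Substituting \eqref{coef} into \eqref{trace} we obtain
\begin{equation}\label{ntd}
Ju=\cL g+\Big(\frac1\pi\ln\frac1\delta+r(\La)\Big)\la g,1\ra+O(\delta\|g\|),
\end{equation}
provided that for each $i\in\mathcal I$
\begin{equation}\label{adm}
\varphi_i\text{ is constant and }\La\neq0,\qquad\text{or}\qquad \varphi_i(0)\,\partial_1\varphi_i(0)=0\ \text{ and }\ |\lambda_i-\La|\ge c\delta .
\end{equation}
Indeed, in the second case $J\varphi_i\otimes J\overline{\varphi_i}=|\varphi_i(0)|^2+O(\delta^2)$.

We also need some facts about the static junction. For $f\in X$ let $\cK^\pm f$ be the solution of mass zero of $P\cL g+\cT_0^\pm g=Pf$, and define $\cK$ in the same way with $\cT_0$. By \eqref{coer} these are symmetric operators $X\to X^*$, bounded uniformly in $\tau$. Comparing quadratic forms, we see that $0\le\cK^+\le\cK\le\cK^-$, that $\cK^--\cK^+$ decreases with $\tau$, and that $\cK^\pm\to\cK$ in norm as $\tau\to\infty$. Likewise, replacing $\cT_0^\pm$ by $\cT^\pm$ changes $\cK^\pm$ by $O(\delta^2)$. Put $g_*=1-\cK^-\cL1$. It has mass one, and $(\cL+\cT_0^-)g_*$ is a uniformly bounded constant.

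\begin{lemma}\label{junction}
\begin{itemize}
\item[(a)] $\min\{\la\overline g,(\cL+\cT_0)g\ra:\la g,1\ra=1\}=\frac1\pi\ln\frac{e\pi}2$.
\item[(b)] For even $j$ one has $\la g_*,s^j\ra\ge c(j)>0$.
\item[(c)] For odd $j$ one has $\la\cK e_1,s^j\ra>0$, and $\la(\cK^--\cK^+)s,s^j\ra\ge c(j,\tau_0)>0$ for $\tau\le\tau_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\in(0,\infty]$ consider the domain $\{\operatorname{Im}\zeta>0\}\cup\{|\operatorname{Re}\zeta|<\frac12\}\cup\{\operatorname{Im}\zeta<-\tau\}$. It is the image of $\{\operatorname{Im}w>0\}$ under a symmetric Schwarz--Christoffel map with $\zeta(\pm1)=\pm\frac12$ and
\[
\zeta'(w)=c\,w^{-2}\sqrt{w^2-1}\sqrt{w^2-p^2},\qquad c>0,\quad 0\le p<1 .
\]
Here $p=0$ corresponds to $\tau=\infty$. The functions $W_0=-\frac1\pi\ln(|w|/\pi)$ and $W_1=\operatorname{Re}(1/w)$ are harmonic and satisfy the Neumann condition. They are even and odd in $s=\operatorname{Re}\zeta$, respectively. Their downward derivatives are the imaginary parts of
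\[
-\frac{w}{\pi c\sqrt{w^2-1}\sqrt{w^2-p^2}}\qquad\text{and}\qquad-\frac1{c\sqrt{w^2-1}\sqrt{w^2-p^2}} .
\]
Both are positive for $s>0$, since there $0<\arg w\le\arg\sqrt{w^2-p^2}<\arg\sqrt{w^2-1}<\frac\pi2$. Note also that a harmonic function of sublinear growth in a half-plane, with flux $g$ through the opening only, has trace $\cL g+\mathrm{const}$ on the opening.

Let $\tau=\infty$. Then $\zeta=\frac1\pi(\sqrt{w^2-1}+\arcsin\frac1w)$. At infinity $W_0=-\frac1\pi\ln|\zeta|+o(1)$ in the half-plane and $W_0=|\operatorname{Im}\zeta|+\frac1\pi\ln\frac{e\pi}2+o(1)$ in the channel. So its flux $g$ has mass one, and its trace equals both $\cL g$ and $\frac1\pi\ln\frac{e\pi}2-\cT_0g$. This is the Euler equation of the convex problem in (a), and (a) follows.

The only growing Fourier mode of $W_1$ in the channel is a multiple of $e^{\pi|\operatorname{Im}\zeta|}e_1$. Hence its flux is a non-zero multiple of $\cK e_1$, and $s\,\cK e_1$ has constant sign. The sign is positive because $\la\cK e_1,e_1\ra>0$. This gives the first half of (c).

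Let $\tau<\infty$. Applying \eqref{pm} to $W_0$ gives $g^-=2g_*$, so $g_*>0$. In the lower half-plane $W_1=as+O(1)$ with real $a\ne0$. Thus \eqref{pm} gives $g^\pm=\mp a\cK^\pm s$ for $W_1$, that is, $2g^C=a(\cK^--\cK^+)s$. Therefore $s\,(\cK^--\cK^+)s$ has constant sign, and it is positive since $\cK^-\ge\cK^+$. By monotonicity its mass is bounded below for $\tau\le\tau_0$.

We have found two families of positive functions, bounded in $X^*$, with masses bounded below. Any weak limit is a non-zero positive measure in $X^*$. It cannot be concentrated at $0$, because the Dirac mass is not in $H^{-1/2}(\mathbb R)$. So each even moment is bounded below on these families, which proves (b) and the rest of (c).
\end{proof}

\begin{lemma}\label{count}
Suppose that \eqref{ntd} holds for $Y_b$ and for $B$. Then, for $\La$ outside a discrete set,
\[
\cN_b(\La)=\n_b(\La)+\n_B(\La)-1+\lceil\Phi_b(\La,z)/\pi\rceil
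\]
with some $z$ such that $|z-\rho|\le\eta=C(\delta+e^{-\tau})$.
\end{lemma}

\begin{proof}
We exclude the eigenvalues of the cell and those of $Y_b$, $T$ and $B$ taken separately. On the direct sum of the three form domains, $\|\nabla u\|^2-\La\|u\|^2$ is a non-degenerate form with negative index $\n_b+\lceil k\ell/\pi\rceil+\n_B$. On the subspace where the traces match it is non-degenerate with index $\cN_b$.

The difference of the two indices is the index on the complement of this subspace with respect to the form. The complement consists of the triples of solutions whose fluxes match. It is parametrized by $(g^S,g^C)\in X^*\times X^*$. Put $F=(F^S,F^C)$. By \eqref{mean}, \eqref{pm} and \eqref{ntd}, the form on the complement equals
\[
\big(Z(\tfrac1\pi\ln\tfrac1\delta)F,F\big)+\Big[\la\overline{g^S},\cL g^S\ra+\la\overline{g^C},\cL g^C\ra+\tfrac12\sum_\pm\la\overline{g^\pm},\cT^\pm g^\pm\ra+O(\delta)\big(\|g^S\|^2+\|g^C\|^2\big)\Big],
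\]
where
\[
Z(z)=\begin{pmatrix}z+r_b&0\\0&z+r_B\end{pmatrix}-\frac1{\delta k\sin k\ell}\begin{pmatrix}\cos k\ell&1\\1&\cos k\ell\end{pmatrix}.
\]
It is coercive on $\{F=0\}$. So its index is that of the $2\times2$ form obtained by minimizing with $F$ fixed.

The square bracket is at least $c(\|g^S\|^2+\|g^C\|^2)-C|F|^2$, and it is $O(|F|^2)$ on constants. Hence its minimizer is $O(|F|)$ and its minimum is $O(|F|^2)$. For $\tau\ge1$ we have $\cT^\pm=\cT_0+O(\delta+e^{-\tau})$. By Lemma \ref{junction}(a) the minimum is therefore $(\frac1\pi\ln\frac{e\pi}2+O(\delta+e^{-\tau}))|F|^2$, for every $\tau$. Thus the $2\times2$ form lies between $Z(\rho-\eta)$ and $Z(\rho+\eta)$.

A direct computation shows that $\det Z(z)$ is a non-vanishing multiple of $\sin\Phi_b(\La,z)$. The kernel of $Z(z)$ is at most one-dimensional. As $z\to+\infty$, the matrix becomes positive and $\Phi_b\to k\ell+\pi$. So $Z(z)$ has exactly $\lceil k\ell/\pi\rceil+1-\lceil\Phi_b(\La,z)/\pi\rceil$ non-positive eigenvalues, and the lemma follows.
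\end{proof}

\subsection{Edges of the gaps}

We first check that
\begin{equation}\label{W}
r_D-r_N=\frac1{k\sin k}-\sum_{n\ge1}\frac2{\kappa_n\sinh\kappa_n}>\frac1{10}\qquad\text{for }0<\La<\pi^2 .
\end{equation}
Indeed, $k\sin k\le k(\pi-k)\le\kappa_1^2/2$ and $\sinh\kappa_1\ge\kappa_1+\kappa_1^3/6$. So the first term and the term $n=1$ together give at least $2/(6+\pi^2)>1/8$. For $n\ge2$ we have $\kappa_n>2.7n$, and these terms add up to less than $0.01$.

On $(0,\La_1]$ the functions $r_D$, $r_N+1/\La$ and $r_B+1/(|B|\La)$ are bounded and increasing, as their eigenfunction expansions show. Since $\rho$ is large, $\Phi_D$ and $\Phi_N$ increase strictly in $\La$ when $|z-\rho|\le\eta$. Only constant eigenfunctions have to be put into $\mathcal I$. By Lemma \ref{count} and \eqref{r},
\begin{equation}\label{four}
\cN_b=\lceil\Phi_D/\pi\rceil\quad(b=D,\pi),\qquad\cN_b=\lceil\Phi_N/\pi\rceil+1\quad(b=N,0),
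\end{equation}
where the phases are taken at some $z=z(b,\La)\in[\rho-\eta,\rho+\eta]$. Put $\widehat\alpha=\eps^2\alpha_n\e$ and $\widehat\beta=\eps^2\beta_n\e$. The min-max principle gives
\begin{equation}\label{brack}
0<\La_n^\pi\le\widehat\alpha\le\La_n^D,\qquad0<\La_{n+1}^N\le\widehat\beta\le\La_{n+1}^0 .
\end{equation}
Assertion (i) follows from \eqref{four} and \eqref{brack}.

Let $\widehat\alpha\le\La_0$. We use \eqref{four} with $b=D$ just below $\widehat\alpha$ and with $b=\pi$ just above it. This gives
\[
\Phi_D(\widehat\alpha,\rho-\eta)\le(n-1)\pi\le\Phi_D(\widehat\alpha,\rho+\eta),
\]
so $z'$ exists. Next we claim that
\begin{equation}\label{claim}
\Phi_N(\La_1,\rho-\eta)>(n-1)\pi,\qquad(r_D-r_N)(\widehat\alpha)\ge8\eta .
\end{equation}
Note that $\Phi_N(\La_1,\rho-\eta)>\ell\sqrt{\La_1}$. For $n=1$ this is the first inequality. Moreover, $\Phi_D=0$ forces $z'+r_B(\widehat\alpha)<0$. Hence $\widehat\alpha\le C/\rho$ and $r_D-r_N\ge c\rho$, while $\eta$ is bounded. For $n\ge2$ we have $(n-1)\pi\le\ell\sqrt{\La_0}+C\delta\rho$, so $\ell\ge\frac12$. This gives the first inequality. It also gives $\eta\le C\delta$, and the second one follows from \eqref{W}.

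By \eqref{four}--\eqref{claim} we have $\widehat\beta<\La_1$. Using $b=0$ just below $\widehat\beta$ and $b=N$ just above it, we obtain $z''$. Finally, the derivative of $\arctan$ is at most $1$ everywhere and at least $\frac12$ on $[-1,1]$. So \eqref{claim} yields
\[
\Phi_D(\widehat\alpha,\rho-\eta)-\Phi_N(\widehat\alpha,\rho+\eta)\ge\tfrac12\cdot6\eta\delta k-2\eta\delta k>0 .
\]
Hence $\Phi_N(\widehat\alpha,z'')<(n-1)\pi=\Phi_N(\widehat\beta,z'')$, and therefore $\widehat\alpha<\widehat\beta$. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

Write $\La_*=k_*^2$ and $E=\ker(-\Delta_B-\La_*)$. On a compact subset of $(0,\infty)$ avoiding $\mathfrak R$ and the spectrum of $Y_b$ we have $0<\Phi_b=k\ell_0+o(1)$. There Lemma \ref{count} gives, for small $\eps$,
\begin{equation}\label{limcount}
\cN_b(\La)=\n_b(\La)+\n_B(\La)+\#\{n\in\mathbb N:\pi n<k\ell_0\}.
\end{equation}

Once (i) is known, (ii) and (iii) will follow if every sequence $\eps\to0$ has a subsequence along which there are points $\La\to\La_*$ outside $\sigma(\eps^2\cH\e)$. We therefore pass to subsequences freely.

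Let $u$ be an eigenfunction on the cell with eigenvalue $\La\to\La_*$. We apply Lemma \ref{green} with $\mathcal I=\{i:\lambda_i\to\La_*\}$. Denote $\sum_{\mathcal I}c_i\varphi_i$ by $\varphi$ in $Y$ and by $\phi$ in $B$; thus $\phi\in E$. Averaging \eqref{trace} gives
\begin{equation}\label{U}
U^S=\rho F^S+\la1,J\varphi\ra+O(\|g^S\|),\qquad U^C=\rho F^C+\la1,J\phi\ra+O(\|g^C\|).
\end{equation}
By \eqref{pm}, $\la P\overline{g^S},u^S\ra+\la P\overline{g^C},u^C\ra\le0$. With \eqref{coer} and \eqref{trace} this bounds both fluxes by $C(|F^S|+|F^C|+\|PJ\varphi\|+\|PJ\phi\|)$. Eliminating $F^C$ by \eqref{mean} and \eqref{U}, we get
\begin{equation}\label{apriori}
\|g^S\|+\|g^C\|\le C\big(|F^S|+\delta\|\varphi\|+\|PJ\phi\|\big),\qquad\|PJ\phi\|\le C\delta\|\phi\| .
\end{equation}
Finally, for real $z_1,z_2$ and $\vartheta_i=\arctan(\delta kz_i)$, relations \eqref{mean} imply
\begin{equation}\label{ident}
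(U^C-z_2F^C)\cos\vartheta_2=F^S\,\frac{\sin(k\ell+\vartheta_1+\vartheta_2)}{\delta k\cos\vartheta_1}+(U^S-z_1F^S)\cos(k\ell+\vartheta_2).
\end{equation}

\subsection{Proof of the property (i)}

Put $a_n=\sqrt{\La_*/\pi^2-n^2}$ for integers $0\le n<a_0=k_*/\pi$. Then
\[
\n_\theta(\La_*)=\sum_n\#\{m\in\mathbb Z:|\theta/\pi+2m|<a_n\}.
\]
Suppose this step function takes different values at two points $\theta$ for which $\La_*$ is not an eigenvalue of $Y_\theta$. Then by \eqref{limcount} one band covers a fixed neighbourhood of $\La_*$, as required.

Otherwise each downward jump, at $\theta/\pi\equiv a_n\pmod2$, is cancelled by an upward one. So for every $n$ there are $n'$ and $j\in\mathbb N$ with $a_n+a_{n'}=2j$. Then $a_n=j+(n'^2-n^2)/(4j)$, and all $a_n$ are rational. Take $n=0$, so that $a_0=j+n'^2/(4j)$ with $n'<a_0$.

If $a_0<3$, this leaves $a_0\in\{1,\frac54,2,\frac{17}8,\frac52\}$. The first two values are excluded by assumption. For the last three, the numbers $a_1=\sqrt3$, $a_2=\sqrt{33}/8$ and $a_1=\sqrt{21}/2$, respectively, are irrational.

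If $a_0\ge3$, the rational numbers $4ja_n$ have integer squares and so are integers. But
\[
0<4j(4a_1-3a_0-a_2)=\frac{48j}{(a_0+a_1)(a_0+a_2)(a_1+a_2)}<1,
\]
because $j\le a_0$, $a_1\ge0.94a_0$ and $a_2\ge0.74a_0$. This contradiction proves (i).

\subsection{Proof of the property (ii)}

Let $(\nu_i,v_i)$ be the real orthonormal eigenpairs of the cell with $b=D$. We number them so that $\nu_1,\dots,\nu_M\to\La_*$, while the others stay away from $\La_*$. By \eqref{limcount}, $M=\dim E+1$ if $k_*\ell_0\in\pi\mathbb N$, and $M=\dim E$ otherwise. In particular $M\ge1$. Let $g_i$, $F_i$, $\phi_i$ be the quantities $g^S$, $F^S$, $\phi$ for $v_i$. Here $\varphi=0$, since $\La_*<\pi^2$. We regard a flux $g$ also as the functional $g(f)=\la g,Jf\ra$ on $\cC=C^2[-\frac14,\frac14]$.

\medskip\noindent\emph{Step 1: the response of the protuberance.}
For $f\in\cC$ put $\widetilde f=f(x_1)$ in $T$ and $\widetilde f=f(x_1)\chi$ in $B$. Here $\chi=1$ for $|\x|\le\delta$, $\chi=0$ for $|\x|\ge\sqrt\delta$, and $\chi$ is affine in $\ln|\x|$ in between. Then $\|\widetilde f\|_{H^1(Q)}=o(1)\|f\|_\cC$. Let $\mathfrak a[u,v]=\int_Q(\nabla u\cdot\nabla v-\La uv)$. Green's formula gives
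\begin{equation}\label{av}
\mathfrak a[v_i,\widetilde f]=-g_i(f)+(\nu_i-\La)\int_Qv_i\widetilde f .
\end{equation}
In particular $g_i\to0$ in $\cC^*$ for $i\le M$.

Let $u$ be a quasi-periodic eigenfunction with eigenvalue $\La\to\La_*$, $\La\ne\nu_i$, and put $g=g^S$. Let $f$ solve $-\Delta f=\La f$ in $Y$, with $f=u$ on the lateral sides and the Neumann condition on the whole top and bottom. Its trace on $[-\frac14,\frac14]\times\{0\}$ is also denoted by $f$. This trace is not zero: otherwise $f\equiv0$ by unique continuation, and $u$ would be an eigenfunction for $b=D$.

The function equal to $u-f$ in $Y$ and to $u-\widetilde f$ in $Q$ lies in the form domain for $b=D$. Its coefficient along $v_i$ is $-\mathfrak a[\widetilde f,v_i]/(\nu_i-\La)$. So for every $f^\circ\in\cC$
\[
g(f^\circ)=-\mathfrak a[u,\widetilde{f^\circ}]=-\mathfrak a[\widetilde f,\widetilde{f^\circ}]+\sum_{i\ge1}\frac{\mathfrak a[\widetilde f,v_i]\,\mathfrak a[v_i,\widetilde{f^\circ}]}{\nu_i-\La}.
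\]
Bessel's inequality in $H^1$ gives $\sum_i|\mathfrak a[\widetilde f,v_i]|^2/(1+\nu_i)\le C\|\widetilde f\|^2_{H^1(Q)}$. We use it for $i>M$, and \eqref{av} for $i\le M$. The result is
\begin{equation}\label{resp}
g=\sum_{i\le M}\frac{g_i(f)}{\nu_i-\La}\,g_i+o(\|f\|_\cC)\quad\text{in }\cC^* .
\end{equation}

\medskip\noindent\emph{Step 2: the choice of $\La$.}

\begin{lemma}\label{sweep}
Along a subsequence there is a real functional $\psi(f)=p_0f(0)+p_1f'(0)$, $\psi\ne0$, with the following property. For all but finitely many $t\in\mathbb R$ one can choose $\La\to\La_*$, $\La\neq\nu_i$, such that
\[
\sum_{i\le M}\frac{g_i\otimes g_i}{\nu_i-\La}\to t\,\psi\otimes\psi
\]
in the norm of bilinear forms on $\cC$.
\end{lemma}

\begin{proof}
\emph{Case A: $w:=\max_iF_i^2\ge c\delta^2$.} Say $w=F_1^2$, and recall that $w\to0$. By \eqref{apriori}, $\|g_i\|_{X^*}\le C\sqrt w$. Hence $g_i(f)=F_if(0)+O(\delta\sqrt w\|f\|_\cC)$. We may assume that $F_i^2/w\to a_i$ and $(\nu_i-\nu_1)/w\to y_i\in[-\infty,\infty]$. Take $\psi(f)=f(0)$ and $\La=\nu_1+yw$, where $y$ is fixed and different from all $y_i$. We obtain the assertion with $t=\sum_ia_i/(y_i-y)$. Since $a_1=1$ and $a_i\ge0$, this expression takes all but finitely many real values.

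\emph{Case B: $F_i=o(\delta)$ for all $i\le M$.} By \eqref{apriori} both fluxes of $v_i$ are $O(\delta)$. By \eqref{U} and \eqref{mean}, the cross-sectional means of $v_i$ in $T$ tend to zero uniformly, and $F^C=o(\delta)$. So \eqref{U} gives $\phi_i(0)\to0$. The Poincar\'e inequality across $T$ gives $\|v_i\|_{L_2(T)}\to0$. Since $J:H^1\to X$ has norm $O(\delta^{-1/2})$, we also have $v_i\to0$ in $L_2(Y)$ and $v_i-\phi_i\to0$ in $L_2(B)$.

Thus $\phi_1,\dots,\phi_M$ converge to an orthonormal system in $E$. It follows that $M=\dim E$, that $k_*\ell_0\notin\pi\mathbb N$, and that every element of $E$ vanishes at the origin. Let $j\ge1$ be the least order of vanishing at $x_1=0$ of the functions $\phi(x_1,0)$, $\phi\in E$. It is finite by analyticity and unique continuation. Then $J\phi_i=\delta^j(a_is^j+o(1))$, where the constants $a_i$ are not all zero.

Fix $i$ and put $V^S=U^S-\rho F^S$, $V^C=U^C-\rho F^C$. Both are $O(|F^S|+\delta^j)$ by \eqref{U} and \eqref{apriori}. Identity \eqref{ident} with $z_1=z_2=\rho$ reads
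\begin{equation}\label{Delta}
\mathcal RF^S=V^C-(\cos k\ell+o(1))V^S .
\end{equation}
Here $\mathcal R\sim\tau+2\rho$ if $\ell_0=0$, and $\mathcal R\sim\sin(k_*\ell_0)/(\delta k_*)$ otherwise. In both cases $|\mathcal R|\to\infty$ and $|\mathcal R|\le C/\delta$. Hence $F^S=o(\delta^j)$, the fluxes are $O(\delta^j)$, and $F^C=o(\delta^j)$ by \eqref{mean}. Now \eqref{pm} and \eqref{trace} give
\begin{equation}\label{gpm}
g^\pm=-\delta^j\big(a_i\cK^\pm s^j+o(1)\big).
\end{equation}
Inserting this into \eqref{coef} we find
\[
(\nu_i-\La_*)(\phi_i,\phi_{i'})=\delta^{2j}\big(\varkappa a_ia_{i'}+o(1)\big),\qquad\varkappa=\tfrac12\la(\cK^++\cK^-)s^j,s^j\ra\in[c,C].
\]
For $i=i'$ this says $\nu_i-\La_*=\delta^{2j}(\varkappa a_i^2+o(1))$. For $i\ne i'$ it then gives $a_ia_{i'}=0$. So exactly one $a_i$, say $a_1$, is non-zero, and
\begin{equation}\label{isol}
\nu_1-\nu_i\ge c\delta^{2j},\qquad\|g_i\|_{X^*}=o(\delta^j)\qquad(2\le i\le M).
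\end{equation}

From now on all traces and fluxes are those of $v_1$. Put $w=F_1^2+\delta^2\la g_1,s\ra^2$, so that $w=o(\delta^{2j})$. We claim that
\begin{equation}\label{dom}
w>0\qquad\text{and}\qquad\delta\|g_1\|_{X^*}\le C\sqrt w .
\end{equation}

Let $j$ be even. Subtracting the two formulas \eqref{trace} and using \eqref{pm}, we get
\[
V^C-V^S=(\cL+\cT_0^-)g^-+\delta^j(a_1s^j+o(1)).
\]
Pair this with $g_*$. Since $g^-$ has mass $o(\delta^j)$, we obtain $V^C-V^S=\delta^j(a_1\la g_*,s^j\ra+o(1))$. Furthermore $(1-\cos k\ell)V^S=o(\delta^j)$. Indeed, either $\ell\to0$, or $\tau\to\infty$ and then $g^S=o(\delta^j)$ by \eqref{gpm}. So \eqref{Delta} and Lemma \ref{junction}(b) give $|F_1|\ge c\delta^{j+1}$, which implies \eqref{dom}.

Let $j$ be odd and $\tau$ bounded. Then \eqref{gpm} and Lemma \ref{junction}(c) give $|\la g_1,s\ra|\ge c\delta^j$, and again \eqref{dom} holds.

Let $j$ be odd and $\tau\to\infty$. By \eqref{pm} and \eqref{gpm}, $Pu^C-\cT g^C=2\delta^j(a_1\cT_0\cK s^j+o(1))$. The operator $e^{\omega_1\tau}\mathcal E$ tends in norm to the projection onto $e_1$. Hence \eqref{decay} and \eqref{trace} give
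\[
P\cL g_1+\cT_0g_1=A(e_1+o(1))+O(\delta\|g_1\|),\qquad A=\tfrac2\pi a_1\delta^je^{-\omega_1\tau}\la\cK e_1,s^j\ra\ne0 .
\]
Therefore $g_1=A(\cK e_1+o(1))+O(|F_1|)$. Since $\la\cK e_1,s\ra>0$, both $|A|$ and $\|g_1\|_{X^*}$ are at most $C(|F_1|+|\la g_1,s\ra|)$. This completes the proof of \eqref{dom}.

By Taylor's formula and \eqref{dom},
\[
g_1(f)=F_1f(0)+\delta\la g_1,s\ra f'(0)+O(\delta\sqrt w\|f\|_\cC).
\]
So along a subsequence $w^{-1/2}g_1$ converges to a functional $\psi$ of the required form. For $t\ne0$ take $\La=\nu_1-w/t$. The terms with $i\ge2$ tend to zero by \eqref{isol}.
\end{proof}

\noindent\emph{Step 3: the limit problem in the strip.}
Take $t\ne0$ and $\La$ as in Lemma \ref{sweep}, and suppose that $\La\in\sigma(\eps^2\cH\e)$ along a subsequence. Let $u,f,g$ be as in Step 1, with $\|f\|_\cC=1$. Put $\kappa_0=ik$, $\iota_0=1$ and $\iota_n=2$ for $n\ge1$. The lateral values of $f$ are quasi-periodic, so
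\[
f=\sum_{n\ge0}c_nf_n(x_1)\cos\pi nx_2,\qquad f_n=\cos\frac\theta2\,\frac{\cosh\kappa_nx_1}{\cosh(\kappa_n/2)}+i\sin\frac\theta2\,\frac{\sinh\kappa_nx_1}{\sinh(\kappa_n/2)} .
\]
Test the equation for $u$ in $Y$ with $\overline{f_n}\cos\pi nx_2$. The function $u-f$ contributes nothing, and we get
\[
m_nc_n=\iota_n\,g(\overline{f_n}),\qquad m_n=\frac{2\kappa_n(\cosh\kappa_n-\cos\theta)}{\sinh\kappa_n}.
\]
For $n\ge1$ we have $m_n\ge c$ and $\|f_n\|_\cC\le Ce^{-cn}$. We may assume that $\theta$ converges and that $\psi(f)\to\xi$. By \eqref{resp}, $g\to t\xi\psi$. So the part of $f$ with $n\ge1$ converges in $\cC$, and $c_0$ is bounded. In the limit,
\[
m_0c_0=t\xi\,\overline{\psi(f_0)},\qquad\xi=c_0\psi(f_0)+t\xi\sum_{n\ge1}\frac{\iota_n|\psi(f_n)|^2}{m_n},\qquad(c_0,\xi)\ne(0,0).
\]
If $m_0=0$, then $f_0=e^{ik_*x_1}$ and $\psi(f_0)\ne0$, which forces $\xi=c_0=0$. Hence $m_0\ne0$ and $\xi\neq0$. With $y=\cos\theta\ne\cos k_*$ we obtain
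\begin{equation}\label{disp}
1/t=p_0^2A_0(y)+p_1^2A_1(y),
\end{equation}
where
\[
A_0=\sum_{n\ge0}\iota_n\frac{\tanh(\kappa_n/2)}{2\kappa_n}\,\frac{1+y}{\cosh\kappa_n-y},\qquad
A_1=\sum_{n\ge0}\iota_n\frac{\kappa_n\coth(\kappa_n/2)}2\,\frac{1-y}{\cosh\kappa_n-y}.
\]

Every term of $A_0$ increases on each side of the pole $y=\cos k_*$. Also $A_0(-1)=0$, and $A_0(1)=r_N-r_D<-\frac1{10}$ by \eqref{W}. In $A_1$ the term $n=0$ increases on each side of the pole. It equals $k_*/\sin k_*>1$ at $y=-1$ and vanishes at $y=1$. The sum of the other terms of $A_1$ decreases on $[-1,1]$; let $A_*$ be its value at $\cos k_*$.

The right-hand side of \eqref{disp} is thus at least $p_1^2(A_*+1)$ for $y<\cos k_*$, and at most $p_1^2A_*-p_0^2/10$ for $y>\cos k_*$. Choose $t$ in Lemma \ref{sweep} with $1/t$ strictly between these two numbers. Then \eqref{disp} is impossible, so $\La\notin\sigma(\eps^2\cH\e)$. This proves (ii).

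\subsection{Proof of the property (iii)}

Let $\gamma_*$ be the sum of the squares of the values at the origin of a real orthonormal basis of $E$; thus $\gamma_*=0$ if $E=\{0\}$. Write $k_*\ell_0=\pi n+\vartheta$ with an integer $n\ge0$ and $\vartheta\in[0,\pi)$. By assumption $\vartheta\ne\frac\pi2$.

\medskip\noindent\emph{The case $\La_*=\pi^2$, $\gamma_*=0$, $\vartheta>\frac\pi2$.}
Let $\La=\pi^2-a\delta$, with $a$ in a compact subset of $(0,\infty)$. The eigenfunctions with eigenvalue $\pi^2$ are $\cos\pi x_1$ for $Y_D$, and $\sin\pi x_1$, $\cos\pi x_2$ for $Y_N$. Those of $B$ vanish at the origin. So \eqref{adm} holds, and Lemma \ref{count} applies for $b=D,N$ with $\eta=C\delta$.

We have $r_B=O(1)$ and $r_D=2/(a\delta)+O(1)$. Hence $\Phi_D(\La,\rho-2\eta)\to\pi\ell_0+\arctan(2\pi/a)$. The limit crosses $\pi(n+1)$ at some $a>0$, so we can choose $\La$ with $\Phi_D(\La,\rho-2\eta)=\pi(n+1)$. The arguments of the arctangents are bounded and $\eta\to0$. Therefore \eqref{W} gives
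\[
\Phi_N(\La,\rho+\eta)<\pi(n+1)<\Phi_D(\La,\rho-\eta).
\]
After an arbitrarily small shift of $\La$, Lemma \ref{count} yields $\cN_N(\La)\le m\le\cN_D(\La)$ with $m=\n_B+n+1$. Thus $\La_m^D<\La<\La_{m+1}^N$, and $\La$ lies in a gap by \eqref{brack}.

\medskip\noindent\emph{The remaining cases.}
For $\La=\La_*+y$ put $z_1=\rho-1/y$, $z_2=\rho-\gamma_*/y$ and $\Psi(y)=k\ell+\vartheta_1+\vartheta_2$, in the notation of \eqref{ident}. For fixed $a\ne0$,
\[
\Psi(a\delta)\to k_*\ell_0-\arctan(k_*/a)-\arctan(\gamma_*k_*/a),
\]
whereas $\Psi(y)>k_*\ell_0$ for fixed $y>0$ and small $\eps$. If $\vartheta<\frac\pi2$ or $\gamma_*>0$, then $\Psi(a\delta)<\pi n$ for a small $a>0$, and the least root $y>a\delta$ of $\Psi=\pi n$ tends to zero. Otherwise $\La_*=\frac{25}{16}\pi^2$, and $\Psi=\pi(n+1)$ has a root $y\sim a\delta$ with $a<0$. In either case we have found $y$ such that
\[
\Psi(y)\in\pi\mathbb Z,\qquad c\delta\le|y|\to0,\qquad y>0\ \text{ if }\La_*=\pi^2 .
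\]

Suppose that $\La=\La_*+y$ is a quasi-periodic eigenvalue and that $\theta\to\theta_*$. We normalize the eigenfunction by $\|\varphi\|+\|\phi\|+|\xi|=1$, where $\xi=F^S/y$. This is possible, since by \eqref{apriori} the sum vanishes only for $u=0$. The fluxes are then $O(y)$. By \eqref{coef} and \eqref{U},
\[
\phi(0)=-\gamma_*F^C/y+O(\delta),\qquad U^C-z_2F^C=O(y),\qquad U^S-z_1F^S=\varphi(0)+\xi+O(y).
\]
In \eqref{ident} the sine vanishes, and $|\cos(k\ell+\vartheta_2)|=\cos\vartheta_1\ge c$. Hence $\varphi(0)+\xi\to0$. Let $t_i\in[-\infty,\infty]$ be the limit of $(\lambda_i-\La)/y$, $i\in\mathcal I$. By \eqref{coef}, the limits of $c_i$ and $\xi$ satisfy
\begin{equation}\label{sys}
\sum_{i\in\mathcal I}c_i\varphi_i(0)=-\xi,\qquad t_ic_i=\xi\varphi_i(0),
\end{equation}
where the last relation means $c_i=0$ if $t_i$ is infinite.

The eigenvalues of $Y_\theta$ are $(\theta+2\pi m)^2+\pi^2l^2$, $m\in\mathbb Z$, $l\ge0$, and we may take $\varphi_i(0)=\sqrt{\iota_l}$. If $\mathcal I$ is empty or all $t_i$ are infinite, then \eqref{sys} has only the zero solution. The other possibilities are listed below, with some $x\in\mathbb R$:
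\[
\begin{array}{c|c|c|c}
\La_*&\theta_*&t_i&\varphi_i(0)^2\\\hline
\pi^2&0&x^2-1&2\\
\pi^2&\pi&-1-x,\ \ -1+x&1,\ 1\\
\frac{25}{16}\pi^2&\frac34\pi&-1-5x,\ \ -1+3x&1,\ 2
\end{array}
\]
If $\xi\ne0$, then \eqref{sys} gives $\sum_i\varphi_i(0)^2/t_i=-1$. In the first two rows this means $x^2=-1$, and in the third $15x^2+5x+2=0$. Neither equation has a real root, so $\xi=0$. In each row at most one $t_i$ vanishes, so \eqref{sys} now gives $c_i=0$ for all $i$.

Thus $\varphi\to0$ and $F^S=o(y)$. By \eqref{U} and \eqref{mean} also $F^C=o(y)$, and then $\phi\to0$ by \eqref{coef}. This contradicts the normalization. Hence $\La\notin\sigma(\eps^2\cH\e)$, and (iii) is proved. \qed

\section{Proof of Theorem \ref{t3}}\label{s5}

\subsection{Proof of the property (i)}

Fix $\La_0,\La_1$ as in Theorem \ref{t1}. Since $\Phi_D(\La_0,\rho-\eta)>0$, that theorem shows that $(\alpha_1\e,\beta_1\e)$ is the first gap. Each equation in \eqref{edges} has the form
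\begin{equation}\label{eq}
k\ell+\arctan(\delta kz_1)+\arctan(\delta kz_2)=(n-1)\pi,\qquad z_i=\rho-\frac{\gamma_i}\La+O(1).
\end{equation}
Here $\gamma_2=1/|B|$, while $\gamma_1=0$ for the lower edge and $\gamma_1=1$ for the upper one. Thus $\delta kz_i=-\gamma_i\delta/k+o(1)$. If $\delta/k\ge c$ along a subsequence, then $k\ell\le\delta\ell/c\to0$, and the left-hand side of \eqref{eq} is negative. This is impossible, so
\begin{equation}\label{small}
\delta kz_i\to0 .
\end{equation}

Let $n=1$ and $\gamma=\gamma_1+\gamma_2$. We divide \eqref{eq} by $\delta k$ and expand the arctangents. To first order we get $\gamma/\La\sim\tau+2\rho$; in particular $\La\to0$. To third order we get
\[
\frac\gamma\La=\tau+2\rho+O(1)-\frac{\delta^2\La}3\sum_{i=1,2}z_i^3\,(1+o(1)).
\]
If $\rho=o(\tau)$, then $z_i=-(\gamma_i/\gamma+o(1))\tau$. If $\tau=O(\rho)$, then the last term and $\ell^2$ are both $O(\delta^2\rho^2)=o(1)$. Every sequence has a subsequence of one of these two types. Hence
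\[
\frac\gamma\La=\tau+\frac2\pi\ln\frac1\delta+\frac{\gamma_1^3+\gamma_2^3}{3\gamma^2}\,\ell^2+o(\ell^2)+O(1).
\]
Multiplying by $\eps^2/\gamma$ we obtain (i).

\subsection{Proof of the property (ii)}

We may assume that $\ell\to\ell_0\in[0,\infty]$. No second gap can begin below $\alpha_2\e$. Along any subsequence with $\eps^2\alpha_2\e\le\La_0$, relations \eqref{eq} and \eqref{small} give $h\sqrt{\alpha_2\e}\to\pi$. Since $\La_0<\min\{\pi^2,\mu\}$ is arbitrary, $\liminf\alpha_2\e/L_*\e\ge1$. It remains to produce the second gap.

If $\ell_0=\infty$, Theorem \ref{t1} applies with $n=2$. Then $L\e=\alpha_2\e\sim\pi^2/h^2=L_*\e$.

If $\ell_0<\infty$, then $\eps^2L_*\e\to\La_*:=\min\{\pi^2/\ell_0^2,\pi^2,\mu\}$. For $\La_*<\pi^2$ a gap opens at $\La_*$ by Theorem \ref{t2}(ii). For $\La_*=\pi^2$ we have $\ell_0\le1$ and $\mu\ge\pi^2$. By Theorem \ref{t2}(iii), a gap then opens at $\pi^2$ if $\ell_0\ne\frac12$, and at $\frac{25}{16}\pi^2$ if $\ell_0=\frac12$. None of these gaps is the first one, because $\eps^2\beta\e\to0$. This proves (ii) and the existence of the second gap.

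\subsection{Proof of the property (iii)}

Take $d=\frac12q|B|\eps^3$. Then \eqref{old} holds for any choice of $h$ with $\ell\to\frac12$. By symmetry, the problem with $\theta=\pi$ splits into two. Even functions of $x_1$ satisfy the Dirichlet condition on the lateral sides, and odd functions satisfy the Neumann condition.

Let $\La^{\rm odd}$ be the lowest eigenvalue of the odd problem. Decoupling $Y$, $T$ and $B$ gives $\La^{\rm odd}\ge\pi^2$. The test function equal to $\sin\pi x_1$ in $Y$, to $(1-x_2/\delta)_+\sin\pi x_1$ in $T$ and to zero in the room gives $\La^{\rm odd}\le\pi^2+C\delta^2$.

Next we locate $\La_2^D$. For fixed $\ell\in(\frac14,\frac34)$ and fixed $a\ne0$, Lemma \ref{count} applies near $\La=\pi^2+a\delta$, and $\Phi_D\to\pi\ell-\arctan(2\pi/a)$. If $\ell>\frac12$ and $a<0$ is close to zero, it gives $\cN_D=2$. If $\ell<\frac12$ and $a>0$ is close to zero, it gives $\cN_D=1$. So for small $\eps$ we have $\La_2^D<\La^{\rm odd}$ in the first case and $\La_2^D>\La^{\rm odd}$ in the second. Both eigenvalues depend continuously on $\ell$. Hence we can choose $\ell=\ell\e\to\frac12$ with $\La_2^D=\La^{\rm odd}$.

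By decoupling, odd eigenfunctions for $b=D$ have eigenvalues at least $\min\{4\pi^2,\mu\}$. So $\La_2^D$ has an even eigenfunction, and the problem with $\theta=\pi$ has a double eigenvalue tending to $\pi^2$. By \eqref{limcount} it is $\La_2^\pi=\La_3^\pi$. The second and third bands therefore meet, and $\eps^2L\e\ge\La_3^{3\pi/4}$. By \eqref{limcount} again, $\La_3^{3\pi/4}\to\frac{25}{16}\pi^2$. Since $L_*\e=\pi^2\eps^{-2}$, the upper bound in (ii) completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AHH} J.M.~Arrieta, J.K.~Hale, Q.~Han, Eigenvalue problems for non-smoothly perturbed domains, J. Differ. Equations 91 (1991) 24--52.

\bibitem{BNR13} F.L.~Bakharev, S.A.~Nazarov, K.M.~Ruotsalainen, A gap in the spectrum of the Neumann-Laplacian on a periodic waveguide, Appl. Anal. 92 (2013) 1889--1915.

\bibitem{BP13a} D.~Borisov, K.~Pankrashkin, Gap opening and split band edges in waveguides coupled by a periodic system of small windows, Math. Notes 93 (2013) 660--675.

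\bibitem{BP13b} D.~Borisov, K.~Pankrashkin, Quantum waveguides with small periodic perturbations: gaps and edges of Brillouin zones, J. Phys. A 46 (2013) 235203.

\bibitem{CK17} G.~Cardone, A.~Khrabustovskyi, Spectrum of a singularly perturbed periodic thin waveguide, J. Math. Anal. Appl. 454 (2017) 673--694; arXiv:1608.00440.

\bibitem{CK22} G.~Cardone, A.~Khrabustovskyi, Spectrum of the Laplacian on a domain perturbed by small resonators, arXiv:2203.01971.

\bibitem{CW26} K.~Cherednichenko, C.~Wu, Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures, arXiv:2610.17294.

\bibitem{CH53} R.~Courant, D.~Hilbert, Methods of Mathematical Physics, Vol.~I, Interscience, New York, 1953.

\bibitem{F91} L.~Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Ration. Mech. Anal. 116 (1991) 153--160.

\bibitem{J89} S.~Jimbo, The singularly perturbed domain and the characterization for the eigenfunctions with Neumann boundary condition, J. Differ. Equations 77 (1989) 322--350.

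\bibitem{Kh14} A.~Khrabustovskyi, Opening up and control of spectral gaps of the Laplacian in periodic domains, arXiv:1308.4091.

\bibitem{KK22} A.~Khrabustovskyi, E.~Khruslov, Creating and controlling band gaps in periodic media with small resonators, arXiv:2212.08100.

\bibitem{K93} P.~Kuchment, Floquet Theory for Partial Differential Equations, Birkh\"auser, Basel, 1993.

\bibitem{N10} S.A.~Nazarov, Opening of a gap in the continuous spectrum of a periodically perturbed waveguide, Math. Notes 87 (2010) 738--756.

\bibitem{Ra} Lord Rayleigh, The Theory of Sound, Vol.~II, 2nd ed., Macmillan, London, 1896.

\bibitem{SA00} J.H.~Schenker, M.~Aizenman, The creation of spectral gaps by graph decoration, Lett. Math. Phys. 53 (2000) 253--262.

\bibitem{SA22} M.J.A.~Smith, I.D.~Abrahams, Two-dimensional Helmholtz resonator arrays. Part I. Matched asymptotic expansions for thick- and thin-walled resonators, arXiv:2202.09941.

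\end{thebibliography}
\end{document}
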